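\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bC{\mathbb{C}}
\newcommand\bH{\mathbb{H}}
\newcommand\bM{\mathbb{M}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\WO}{\mathring{W}}
\newcommand{\cHO}{\mathring{\mathcal H}}

\begin{document}

\title[Equations with $VMO_x$ coefficients]
{A short proof of the $L_p$-solvability of parabolic and elliptic
equations with $VMO_x$ coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krylov's theorems on parabolic and elliptic equations with $VMO_x$
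coefficients are derived from the $L_p$-estimate for the heat equation.
One argument serves for divergence and non-divergence form and for all
$p\in(1,\infty)$. The coefficients are frozen at an exponent slightly
below $p$, and the error of localization is absorbed by a reverse
maximal inequality.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give a short proof of the main results of Krylov
\cite{Kr07}. They say that second-order parabolic and elliptic equations
in the whole space are uniquely solvable in Sobolev spaces, for every
$p\in(1,\infty)$, if the leading coefficients have vanishing mean
oscillation in $x$. In the time variable only measurability is required.

The subject began with the work of Chiarenza, Frasca, and Longo
\cite{CFL1}, \cite{CFL2} and of Bramanti and Cerutti \cite{BC}, which
rests on commutators of singular integrals and, in the parabolic case,
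needs VMO in $(t,x)$. In \cite{Kr07} the commutators are replaced by an
estimate of a sharp function. That method was streamlined in
\cite{Kr07b}, \cite{Kr08}, and \cite{DK11}, and the shortest version
known to us is the one outlined in Section 2 of Dong's survey \cite{Do}.
A recent account of the elliptic case along the same lines is \cite{DO}.
In this method one splits the solution on each cylinder into a solution
of a homogeneous equation and a remainder, proves interior estimates for
higher derivatives of the first part, deduces a mean oscillation
estimate, and applies the Fefferman--Stein theorem. Duality and a
partition of unity are then needed to reach the full statements. The
level set method of Caffarelli and Peral \cite{CP} (see also \cite{By},
\cite{AM}) uses the same splitting, followed by a covering argument.
Dong and Kim \cite{DK19} showed that in this second method a small gain
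of integrability for the homogeneous part is enough.

We do not split the solution at all. Let $w$ be the Hessian of the
solution, or its gradient in the divergence case, and let $[w]_{q,C}$ be
the $L_q$-mean of $w$ over a parabolic cube $C$. Multiplying by a cut-off
function and freezing the coefficients, as one does for continuous
coefficients, we get
$$
[w]_{q,C}\le N[f]_{q,C^*}+N\varepsilon^{\theta}[w]_{q_1,C^*}
+N[w]_{m,C^*},\qquad m<q<q_1<p.
$$
Here $f$ is the free term, $C^*$ is an enlargement of $C$, and
$\varepsilon$ bounds the mean oscillation of the coefficients. The last
term is not small, and the methods above are designed to get around
this. However, $m$ and $N$ can be kept fixed as $q\uparrow p$. On the
other hand, for \emph{every} function $w$, the $L_p$-norm of
$\sup_C[w]_{q,C}$ is at least of order $(p-q)^{-1/p}\|w\|_{L_p}$. So for
$q$ close to $p$ the last term is absorbed as it stands.

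The lower bound just mentioned is not new. It comes from Stein's reverse
weak type inequality \cite{St69}, and it is the mechanism behind
Gehring's lemma \cite{Ge}, \cite{GM}; see in particular Iwaniec
\cite{Iw}. In linear theory that lemma is commonly used to pass from the
exponent $2$ to $2+\varepsilon$. What we add is the observation that,
when started just below the target exponent, it gives the whole $VMO_x$
theory. We have not found this in the literature. Two more devices are
borrowed. Coefficients depending only on $t$ are reduced to the heat
equation by Krylov's random shift of the space variable (see \cite{KP}
for the method and its history). The passage from resolvent estimates to
the Cauchy problem and to elliptic equations follows \cite{Kr07}.

The proof thus has no mean oscillation estimates, Fefferman--Stein
theorem, commutators, interior regularity, boundary-value problems,
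duality, or partitions of unity. Its two substantial inputs are the
Hardy--Littlewood theorem and the classical $L_p$-estimate for the heat
equation. The latter is quoted here, whereas \cite{Do} obtains it along
the way from the $L_2$-estimate. Nothing about variable coefficients is
quoted.

The results are stated in Section \ref{sec2}. Section \ref{sec3}
contains three lemmas and the estimate common to all four theorems. In
Sections \ref{sec4} and \ref{sec5} this estimate is applied to
non-divergence and divergence form equations, respectively.

\section{Main results}\label{sec2}

Points of $\bR^{d+1}$ are written as $(t,x)$, $x=(x^1,\dots,x^d)$. We put
$D_i=\partial/\partial x^i$, $D_{ij}=D_iD_j$, write $u_x$ and $u_{xx}$
for the gradient and the Hessian in $x$, and sum over repeated indices.
Vectors and matrices carry the Euclidean norm, and all equations hold in
the sense of distributions. Consider the parabolic operators
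\begin{align*}
Lu&=u_t+a^{ij}D_{ij}u+b^iD_iu+cu,\\
\cL u&=u_t+D_j(a^{ij}D_iu+\hat b^ju)+b^iD_iu+cu.
\end{align*}
If the coefficients do not depend on $t$, dropping $u_t$ gives elliptic
operators on $\bR^d$, denoted by $M$ and $\cM$, respectively.

All coefficients are real, measurable, and bounded in absolute value by
a constant $K$. The matrix $a$ need not be symmetric, and for a constant
$\delta>0$
\begin{equation}\label{ell}
a^{ij}\xi^i\xi^j\ge\delta|\xi|^2,\qquad\xi\in\bR^d.
\end{equation}
Let $B_r(x)$ be the open ball with center $x$ and radius $r$. For a
cylinder $Q=Q_r(t,x)=(t,t+r^2)\times B_r(x)$ put
$$
\osc_x(a,Q)=\frac1{r^2|B_r(x)|^2}\int_t^{t+r^2}\!\!\int_{B_r(x)}
\int_{B_r(x)}|a(s,y)-a(s,z)|\,dy\,dz\,ds,
$$
and let $a^{\#}_R$ be the supremum of $\osc_x(a,Q)$ over all cylinders of
radius $r\le R$. Our last assumption is that $a\in VMO_x$, that is,
$a^{\#}_R\le\omega(R)$ for a continuous function $\omega$ with
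$\omega(0)=0$.

Fix $p\in(1,\infty)$ and $T\in(0,\infty)$, and let
$\Omega(T)=(0,T)\times\bR^d$. The space $W^{1,2}_p(T)$ consists of the
functions with $u,u_x,u_{xx},u_t\in L_p(\Omega(T))$, and
$\WO^{1,2}_p(T)$ is the closure in it of the smooth functions vanishing
at $t=T$. With $\Lambda=(1-\Delta)^{1/2}$ acting in $x$, put
$\cHO_p(T)=\Lambda\WO^{1,2}_p(T)$. The Sobolev spaces on $\bR^d$ are
denoted by $W^k_p$.

The following are the four main theorems of \cite{Kr07}. In them $N$ and
$\lambda_0$ depend only on $d,\delta,K,p,\omega$, except that in the
first two $N$ also depends on $T$.

\begin{theorem}\label{thm1}
If $f\in L_p(\Omega(T))$, the equation $Lu=f$ has exactly one solution
in $\WO^{1,2}_p(T)$, and
$$
\|u\|_{W^{1,2}_p(T)}\le N\|f\|_{L_p(\Omega(T))}.
$$
\end{theorem}

\begin{theorem}\label{thm2}
If $f=(f^1,\dots,f^d)$ and $g$ are in $L_p(\Omega(T))$, the equation
$\cL u=\Div f+g$ has exactly one solution in $\cHO_p(T)$, and
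$$
\|u\|_{L_p(\Omega(T))}+\|u_x\|_{L_p(\Omega(T))}
\le N\big(\|f\|_{L_p(\Omega(T))}+\|g\|_{L_p(\Omega(T))}\big).
$$
\end{theorem}

\begin{theorem}\label{thm3}
There is $\lambda_0\ge1$ such that, if $\lambda\ge\lambda_0$ and
$f\in L_p(\bR^d)$, the equation $Mu-\lambda u=f$ has exactly one
solution in $W^2_p$, and
$$
\lambda\|u\|_{L_p(\bR^d)}+\|u\|_{W^2_p}\le N\|f\|_{L_p(\bR^d)}.
$$
\end{theorem}

\begin{theorem}\label{thm4}
There is $\lambda_0\ge1$ such that, if $\lambda\ge\lambda_0$ and
$f=(f^1,\dots,f^d)$ and $g$ are in $L_p(\bR^d)$, the equation
$\cM u-\lambda u=\Div f+g$ has exactly one solution in $W^1_p$, and
$$
\|u\|_{W^1_p}\le N\big(\|f\|_{L_p(\bR^d)}+\|g\|_{L_p(\bR^d)}\big).
$$
\end{theorem}

\begin{remark}
As in \cite{Kr07}, the proofs use only that $a^{\#}_R\le\varepsilon$ for
one $R>0$, where $\varepsilon=\varepsilon(d,\delta,K,p)>0$ is the number
in Theorem \ref{key}. Under this weaker assumption the constants depend
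on $R$ in place of $\omega$.
\end{remark}

\section{Auxiliary results}\label{sec3}

From now on $L_q=L_q(\bR^{d+1})$, with norm $\|\cdot\|_q$, and
$W^{1,2}_q$ is the space of $u$ with $u,u_x,u_{xx},u_t\in L_q$. Put
$$
[g]_{q,Q}=\Big(\frac1{|Q|}\int_Q|g|^q\,dxdt\Big)^{1/q},\qquad
\bM_qg(t,x)=\sup_{Q\ni(t,x)}[g]_{q,Q},
$$
the supremum being taken over cylinders. We use two classical facts. The
first is the Hardy--Littlewood theorem \cite[Ch.~3]{Kr08}:
\begin{equation}\label{HL}
\|\bM_qg\|_p\le N(d,p,q)\|g\|_p,\qquad1\le q<p.
\end{equation}
The second concerns the heat operator $P=\partial_t+\delta\Delta$
(\cite[Ch.~IV]{LSU}, \cite[Ch.~4]{Kr08}). For $\lambda>0$ and
$q\in(1,\infty)$, the map $\lambda-P:W^{1,2}_q\to L_q$ is an isomorphism
with inverse
$$
G_\lambda f(t,x)=\int_0^\infty\!\!\int_{\bR^d}e^{-\lambda s}\Gamma(s,y)
f(t+s,x+y)\,dy\,ds,
$$
where $\Gamma(s,y)=(4\pi\delta s)^{-d/2}e^{-|y|^2/(4\delta s)}$, and
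\begin{equation}\label{heat}
\lambda\|G_\lambda f\|_q+\sqrt\lambda\,\|(G_\lambda f)_x\|_q
+\|(G_\lambda f)_{xx}\|_q\le N(d,\delta,q)\|f\|_q.
\end{equation}

Fix a number $m=m(d,p)\in(1,p)$ such that
$$
\frac1m-\frac1p\le\frac1{2d+4}.
$$
By the Riesz--Thorin theorem, one constant in \eqref{heat} serves for
all $q\in[m,p]$. It is essential below that the constants in Lemmas
\ref{lem1} and \ref{lem2} do not depend on $q$.

Let $\cA$ be the set of measurable matrix functions $\bar a(t)$ of $t$
alone that satisfy \eqref{ell} and $|\bar a^{ij}|\le K$. For
$\bar a\in\cA$ put
$$
\bar Lu=u_t+D_{ij}(\bar a^{ij}u).
$$
This operator commutes with differentiation in $x$, and it is of
divergence and of non-divergence form at the same time.

\begin{lemma}\label{lem1}
Let $\bar a\in\cA$, $\lambda\ge1$, and $q\in[m,p]$. Let
$v,g^{ij}\in L_q$ and $h=(h^0,\dots,h^d)\in L_m$ have compact support
and satisfy
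$$
(\lambda-\bar L)v=F:=D_{ij}g^{ij}+D_jh^j+h^0.
$$
Then, with $N=N(d,\delta,p)$,
\begin{equation}\label{model}
\|v\|_q\le N\|g\|_q+N\lambda^{-1/4}\|h\|_m.
\end{equation}
\end{lemma}

\begin{proof}
After mollifying in $x$, we may assume that all $x$-derivatives of $g$
and $h$ are in $L_q$ and $L_m$, respectively.

First we show that $\|G_\lambda F\|_q$ is bounded by the right-hand side
of \eqref{model}. For the term with $g$ this is \eqref{heat}. For the
terms with $h$ put $\nu=1/m-1/q$ and $1/\sigma=1-\nu$. For $k=0,1$ we
have
$\|D_y^k\Gamma(s,\cdot)\|_{L_\sigma(\bR^d)}\le Ns^{-(k+d\nu)/2}$, and
$\sigma(k+d\nu)/2\le3/4$ because $0\le\nu\le1/(2d+4)$. Hence
$$
\|e^{-\lambda s}D_y^k\Gamma\|_{L_\sigma((0,\infty)\times\bR^d)}
\le N\lambda^{k/2-1+(d+2)\nu/2}\le N\lambda^{-1/4},
$$
and Young's convolution inequality gives the required bound.

Next, the matrix $\bar a+\bar a^*-2\delta I$ is nonnegative. Integrating
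its square root against a two-sided Wiener process, we get a continuous
centered Gaussian process $X_t$, $t\in\bR$, whose increment
$X_{t+s}-X_t$ has covariance
$\int_t^{t+s}(\bar a+\bar a^*-2\delta I)\,d\tau$. Put
$F^X(t,x)=F(t,x+X_t)$. Then
\begin{equation}\label{shift}
v(t,x)=E\,(G_\lambda F^X)(t,x-X_t)\quad\text{(a.e.)}.
\end{equation}
Indeed, the Fourier transform in $x$ of the right-hand side is
\begin{multline*}
\int_0^\infty e^{-\lambda s-\delta s|\xi|^2}\,
Ee^{i\xi\cdot(X_{t+s}-X_t)}\hat F(t+s,\xi)\,ds\\
=\int_0^\infty\exp\Big(-\lambda s-\int_t^{t+s}\bar a^{jk}(\tau)
\xi^j\xi^k\,d\tau\Big)\hat F(t+s,\xi)\,ds,
\end{multline*}
which is the only solution of
$(\lambda+\bar a^{jk}\xi^j\xi^k)\hat v-\hat v_t=\hat F$ that vanishes
for large $t$.

The shifts $x\to x\pm X_t$ commute with $D_j$ and preserve the norms in
$L_q$ and $L_m$. So, for each trajectory, the first part of the proof
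bounds the $L_q$-norm of $(G_\lambda F^X)(t,x-X_t)$ by the right-hand
side of \eqref{model}. Minkowski's inequality finishes the proof.
\end{proof}

By a \emph{cell of side $r$} we mean a set
$C=(t_0,x_0)+[0,r^2)\times[0,r)^d$. Its closure lies in the cylinder
$C^*:=Q_{2dr}(t_0-r^2,x_0)$.

\begin{lemma}\label{lem2}
Let $\bar a\in\cA$, $\lambda\ge0$, $q\in[m,p]$, and let $C$ be a cell of
side $r$. If $w,g^{ij}\in L_q(C^*)$ and
$(\lambda-\bar L)w=D_{ij}g^{ij}$ in $C^*$, then, with
$N=N(d,\delta,K,p)$,
$$
[w]_{q,C}\le N[g]_{q,C^*}+N(1+\lambda r^2)^{-1/4}[w]_{m,C^*}.
$$
\end{lemma}

\begin{proof}
A parabolic dilation preserves $\cA$ and turns $\lambda$ into
$\lambda r^2$, so we may take $C=[0,1)^{d+1}$. Fix
$\zeta\in C_0^\infty(C^*)$ equal to $1$ on $C$. With
$\phi^{ij}=g^{ij}+\bar a^{ij}w$ the equation reads
$\lambda w-w_t=D_{ij}\phi^{ij}$, and the Leibniz rule gives
$$
(1+\lambda-\bar L)(\zeta w)=D_{ij}(\zeta g^{ij})+D_jh^j+h^0,
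$$
$$
h^j=-(\phi^{ij}+\phi^{ji})D_i\zeta,\qquad
h^0=\phi^{ij}D_{ij}\zeta+(\zeta-\zeta_t)w.
$$
Since $|h|\le N(|g|+|w|)$, we have
$\|h\|_m\le N[g]_{q,C^*}+N[w]_{m,C^*}$. Now apply Lemma \ref{lem1} to
$\zeta w$, with $1+\lambda$ in place of $\lambda$.
\end{proof}

The next lemma is the reverse maximal inequality. Given $\rho>0$ and
$n=0,1,\dots$, let $\bC_n$ be the partition of $\bR^{d+1}$ into the cells
of side $r=2^{-n}\rho$ with $(t_0,x_0)\in r^2\bZ\times r\bZ^d$. Each cell
of $\bC_n$ is the union of $2^{d+2}$ cells of $\bC_{n+1}$.

\begin{lemma}\label{lem3}
Let $1\le q<p$ and $w\in L_p$. Let $V_n$ be the function equal to
$[w]_{q,C}$ on each $C\in\bC_n$, and let $V=\sup_{n\ge0}V_n$. Then
$$
\|w\|_p^p\le\|V_0\|_p^p+2^{d+2}(1-q/p)\|V\|_p^p.
$$
\end{lemma}

\begin{proof}
For $\tau>0$, the set $\{V>\tau\}$ is the disjoint union of the maximal
cells $C\in\bigcup_n\bC_n$ with $[w]_{q,C}>\tau$. By the Lebesgue
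differentiation theorem it contains almost all of $\{|w|>\tau\}$. The
maximal cells that belong to $\bC_0$ make up $\{V_0>\tau\}$. Any other
one has a parent on which the $L_q$-mean is at most $\tau$, so that
$\int_C|w|^q\le2^{d+2}\tau^q|C|$. Therefore
$$
\int_{\{|w|>\tau\}}|w|^q\,dxdt\le\int_{\{V_0>\tau\}}V_0^q\,dxdt
+2^{d+2}\tau^q|\{V>\tau\}|.
$$
Multiply by $(p-q)\tau^{p-q-1}$ and integrate over $\tau>0$.
\end{proof}

We come to the estimate on which all four theorems rest. It does not
use the assumption that $a\in VMO_x$.

\begin{theorem}\label{key}
There are positive constants $\varepsilon,\kappa,N$, depending only on
$d,\delta,K,p$, with the following property. Let
$a^{\#}_R\le\varepsilon$ and $\lambda\ge\kappa R^{-2}$ for some
$R\in(0,\infty)$. Let $f,w\in L_p$, where $w$ has at most $d^2$
components. Suppose that, for every $\bar a\in\cA$, each component $w^k$
satisfies in $\bR^{d+1}$ an equation
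\begin{equation}\label{hyp}
(\lambda-\bar L)w^k=D_{ij}g^{ij}\quad\text{with}\quad
|g|\le|f|+|a-\bar a|\,|w|,
\end{equation}
where $g$ may depend on $k$ and $\bar a$. Then $\|w\|_p\le N\|f\|_p$.
\end{theorem}

\begin{proof}
Take $q\in(m,p)$, to be chosen later, and put
$$
\rho=\frac R{2d},\qquad q_1=\frac{p+q}2,\qquad
\theta=\frac1q-\frac1{q_1}\in(0,1).
$$
Let $C\in\bC_n$ have side $r$, and let $\bar a(t)$ be the average of
$a(t,\cdot)$ over the ball that is the base of $C^*$. Then
$\bar a\in\cA$. The radius of $C^*$ is at most $R$, so
$[a-\bar a]_{1,C^*}\le\osc_x(a,C^*)\le\varepsilon$. Since
$|a-\bar a|\le2dK$, H\"older's inequality gives
$$
\big[\,|a-\bar a|\,|w|\,\big]_{q,C^*}
\le[a-\bar a]_{1/\theta,C^*}[w]_{q_1,C^*}
\le(1+2dK)\,\varepsilon^\theta[w]_{q_1,C^*}.
$$
By \eqref{hyp} and Lemma \ref{lem2},
$$
[w]_{q,C}\le N_1\Big([f]_{q,C^*}+\varepsilon^\theta[w]_{q_1,C^*}
+(1+\lambda r^2)^{-1/4}[w]_{m,C^*}\Big),
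$$
where $N_1=N_1(d,\delta,K,p)$. With
$U=\bM_qf+\varepsilon^\theta\bM_{q_1}w$ and the notation of Lemma
\ref{lem3}, it follows that
$$
V\le N_1(U+\bM_mw),\qquad
V_0\le N_1\big(U+(\lambda\rho^2)^{-1/4}\bM_mw\big).
$$
Put $\eta=\big(2^{d+2}(1-q/p)\big)^{1/p}$. Lemma \ref{lem3}, and
\eqref{HL} for $\bM_m$, yield
\begin{align*}
\|w\|_p&\le\|V_0\|_p+\eta\|V\|_p\\
&\le N_1(1+\eta)\|U\|_p
+N_2\big(\eta+(\lambda\rho^2)^{-1/4}\big)\|w\|_p,
\end{align*}
where $N_2=N_2(d,\delta,K,p)$ does not depend on $q$.

Now fix $q$ so close to $p$ that $N_2\eta\le1/4$, and put
$\kappa=(2d)^2(4N_2)^4$, so that $N_2(\lambda\rho^2)^{-1/4}\le1/4$. The
last term is absorbed on the left. Since $q<q_1<p$, we can use
\eqref{HL} again and obtain
$$
\|w\|_p\le2N_1(1+\eta)\|U\|_p
\le N_3\big(\|f\|_p+\varepsilon^\theta\|w\|_p\big),
$$
with $N_3$ and $\theta$ depending only on $d,\delta,K,p$. It remains to
choose $\varepsilon$ so that $N_3\varepsilon^\theta=1/2$.
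\end{proof}

\begin{remark}
The norms of $\bM_q$ and $\bM_{q_1}$ in $L_p$ blow up as $q\uparrow p$.
This does no harm, because they multiply only $\|f\|_p$ and
$\varepsilon^\theta\|w\|_p$, and $\varepsilon$ is chosen last.
\end{remark}

\section{Proof of Theorems \ref{thm1} and \ref{thm3}}\label{sec4}

In this section and the next we take $\varepsilon,\kappa$ from Theorem
\ref{key}, fix $R>0$ with $\omega(R)\le\varepsilon$, and assume that
$\lambda\ge\max(1,\kappa R^{-2})$. We write $\tilde a=a-\delta I$.

\begin{theorem}\label{res1}
There are $\lambda_0=\lambda_0(d,\delta,K,p,\omega)$ and
$N=N(d,\delta,K,p)$ such that the following holds for
$\lambda\ge\lambda_0$.

{\rm(i)} For all $u\in W^{1,2}_p$,
\begin{equation}\label{est1}
\lambda\|u\|_p+\sqrt\lambda\,\|u_x\|_p+\|u_{xx}\|_p+\|u_t\|_p
\le N\|(\lambda-L)u\|_p.
\end{equation}

{\rm(ii)} The map $\lambda-L:W^{1,2}_p\to L_p$ is an isomorphism.

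{\rm(iii)} If $u\in W^{1,2}_p$, $S\in\bR$, and $(\lambda-L)u=0$ for
$t>S$, then $u=0$ for $t>S$.
\end{theorem}

\begin{proof}
Put $f=\lambda u-u_t-a^{ij}D_{ij}u$. For every $\bar a\in\cA$,
$$
(\lambda-\bar L)D_{kl}u=D_{kl}\big(f+(a^{ij}-\bar a^{ij})D_{ij}u\big).
$$
This is \eqref{hyp} for $w=u_{xx}$, so $\|u_{xx}\|_p\le N\|f\|_p$. Next,
$(\lambda-P)u=f+\tilde a^{ij}D_{ij}u$. Hence, by \eqref{heat} and the
definition of $f$, the whole left-hand side of \eqref{est1} is at most
$N\|f\|_p$. Finally, $f=(\lambda-L)u+b^iD_iu+cu$, and the last two terms
are absorbed when $\lambda$ is large. This proves (i).

The operators $\tau L+(1-\tau)P$, $\tau\in[0,1]$, satisfy our
assumptions with the same $\delta,K,\omega$, so (ii) follows by the
method of continuity. That method applies equally to the closed
subspaces of $W^{1,2}_p$ and $L_p$ formed by the functions vanishing for
$t>S$, since $G_\lambda$ preserves this property. Thus a free term
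vanishing for $t>S$ has a solution vanishing for $t>S$. By uniqueness we
get (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The space $\WO^{1,2}_p(T)$ consists of the restrictions to $\Omega(T)$
of those elements of $W^{1,2}_p$ that vanish for $t>T$. (To extend a
function, continue it by zero for $t>T$ and then evenly across $t=0$.)
Take $\lambda=\lambda_0$ and $v=e^{\lambda t}u$. The equation becomes
$(\lambda-L)v=-e^{\lambda t}f$ in $\Omega(T)$.

Extend $f$ by zero and solve this equation in $\bR^{d+1}$. By (iii) the
solution vanishes for $t>T$, and \eqref{est1} gives the stated estimate.
For uniqueness let $v\in\WO^{1,2}_p(T)$ satisfy $(\lambda-L)v=0$ in
$\Omega(T)$. Its extension satisfies this equation for all $t>0$, so it
vanishes for $t>0$ by (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Fix a nonzero $\zeta\in C_0^\infty(\bR)$. For $u\in W^2_p$ apply
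\eqref{est1} to $L=\partial_t+M$ and the function $\zeta(t)u(x)$. Since
$(\lambda-L)(\zeta u)=\zeta(\lambda-M)u-\zeta'u$, we get, with norms in
$L_p(\bR^d)$,
$$
\lambda\|u\|+\sqrt\lambda\,\|u_x\|+\|u_{xx}\|
\le N\|(\lambda-M)u\|+N\|u\|.
$$
After increasing $\lambda_0$, the last term is absorbed. This gives the
estimate and uniqueness. Existence follows by the method of continuity,
starting from the classical isomorphism
$\lambda-\delta\Delta:W^2_p\to L_p(\bR^d)$.
\end{proof}

\section{Proof of Theorems \ref{thm2} and \ref{thm4}}\label{sec5}

Put $\cH^1_p=\Lambda W^{1,2}_p$ and $\bH^{-1}_p=\Lambda L_p$, with the
norms that make $\Lambda$ an isometry. Recall that $\Lambda$ is an
isomorphism of $W^{k+1}_p$ onto $W^k_p$ for $k=0,1$, where
$W^0_p=L_p(\bR^d)$ \cite[Ch.~V, \S3]{St70}. Consequently
$\|u\|_p+\|u_x\|_p\le N\|u\|_{\cH^1_p}$. Also,
$\bH^{-1}_p=(1-\Delta)L_p(\bR,W^1_p)$ is the set of distributions
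$\Div f+g$ with $f,g\in L_p$, and its norm is equivalent to the infimum
of $\|f\|_p+\|g\|_p$ over such representations. In particular,
$\cL:\cH^1_p\to\bH^{-1}_p$ is bounded. Since $\Lambda$ commutes with $P$,
the map $\lambda-P:\cH^1_p\to\bH^{-1}_p$ is an isomorphism. Its inverse
sends $\Div f+g$ to $D_jG_\lambda f^j+G_\lambda g$.

\begin{theorem}\label{res2}
There are $\lambda_0=\lambda_0(d,\delta,K,p,\omega)$ and
$N=N(d,\delta,K,p)$ such that the following holds for
$\lambda\ge\lambda_0$.

{\rm(i)} If $u\in\cH^1_p$, $f,g\in L_p$, and
$(\lambda-\cL)u=\Div f+g$, then
\begin{equation}\label{est2}
\sqrt\lambda\,\|u\|_p+\|u_x\|_p
\le N\big(\|f\|_p+\lambda^{-1/2}\|g\|_p\big).
\end{equation}

{\rm(ii)} The map $\lambda-\cL:\cH^1_p\to\bH^{-1}_p$ is an isomorphism.

{\rm(iii)} If $u\in\cH^1_p$, $S\in\bR$, and $(\lambda-\cL)u=0$ for
$t>S$, then $u=0$ for $t>S$.
\end{theorem}

\begin{proof}
Assume first that $\hat b=b=0$ and $c=0$. The function $v=u-G_\lambda g$
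satisfies $(\lambda-\cL)v=\Div\tilde f$, where
$\tilde f^j=f^j+\tilde a^{ij}D_iG_\lambda g$. Hence, for every
$\bar a\in\cA$,
$$
(\lambda-\bar L)D_kv=D_{kj}\big(\tilde f^j+(a^{ij}-\bar a^{ij})D_iv\big).
$$
This is \eqref{hyp} for $w=v_x$, so $\|v_x\|_p\le N\|\tilde f\|_p$.
Together with $\|(G_\lambda g)_x\|_p\le N\lambda^{-1/2}\|g\|_p$, this
gives the bound for $u_x$ in \eqref{est2}. The bound for $u$ follows
from \eqref{heat} and the identity
$$
u=D_jG_\lambda(f^j+\tilde a^{ij}D_iu)+G_\lambda g.
$$
In the general case apply what we have proved with $f+\hat bu$ and
$g+b^iD_iu+cu$ in place of $f$ and $g$. The additional terms are at most
$N\|u\|_p+N\lambda^{-1/2}\|u_x\|_p$ and are absorbed when $\lambda$ is
large. This proves (i).

By (i), with constants that now depend on $\lambda$,
\begin{align*}
\|u\|_{\cH^1_p}&\le N\|(\lambda-P)u\|_{\bH^{-1}_p}\\
&\le N\big(\|(\lambda-\cL)u\|_{\bH^{-1}_p}+\|u\|_p+\|u_x\|_p\big)
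\le N\|(\lambda-\cL)u\|_{\bH^{-1}_p}.
\end{align*}
The same holds for $\tau\cL+(1-\tau)P$, uniformly in $\tau\in[0,1]$. The
method of continuity, in the whole spaces and in their subspaces of
elements vanishing for $t>S$, gives (ii) and (iii) as in Theorem
\ref{res1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $\Lambda$ acts only in $x$, the space $\cHO_p(T)$ consists of the
restrictions to $\Omega(T)$ of the elements of $\cH^1_p$ vanishing for
$t>T$. With $\lambda=\lambda_0$ and $v=e^{\lambda t}u$ the equation
becomes $(\lambda-\cL)v=-e^{\lambda t}(\Div f+g)$. Extend $f$ and $g$ by
zero. Theorem \ref{res2} provides a solution that vanishes for $t>T$,
and \eqref{est2} gives the estimate. Uniqueness follows from assertion
(iii) with $S=0$, as in the proof of Theorem \ref{thm1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $u\in W^1_p=\Lambda W^2_p$ solve the equation, and take $\zeta$ as in
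the proof of Theorem \ref{thm3}. Then $\zeta u\in\cH^1_p$ and, for
$\cL=\partial_t+\cM$,
$$
(\lambda-\cL)(\zeta u)=-\Div(\zeta f)-\zeta g-\zeta'u.
$$
By \eqref{est2}, with norms in $L_p(\bR^d)$,
$$
\sqrt\lambda\,\|u\|+\|u_x\|
\le N\|f\|+N\lambda^{-1/2}\big(\|g\|+\|u\|\big).
$$
After increasing $\lambda_0$, the term with $\|u\|$ on the right is
absorbed. This gives the estimate and uniqueness. Existence follows by
the method of continuity, starting from the isomorphism
$\lambda-\delta\Delta:W^1_p\to\Lambda L_p(\bR^d)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} E. Acerbi and G. Mingione, \emph{Gradient estimates for a
class of parabolic systems}, Duke Math. J. 136 (2007), 285--320.

\bibitem{BC} M. Bramanti and M.C. Cerutti, \emph{$W^{1,2}_p$ solvability
for the Cauchy--Dirichlet problem for parabolic equations with VMO
coefficients}, Comm. Partial Differential Equations 18 (1993),
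1735--1763.

\bibitem{By} S.-S. Byun, \emph{Parabolic equations with BMO coefficients
in Lipschitz domains}, J. Differential Equations 209 (2005), 229--265.

\bibitem{CP} L.A. Caffarelli and I. Peral, \emph{On $W^{1,p}$ estimates
for elliptic equations in divergence form}, Comm. Pure Appl. Math. 51
(1998), 1--21.

\bibitem{CFL1} F. Chiarenza, M. Frasca, and P. Longo, \emph{Interior
$W^{2,p}$ estimates for non divergence elliptic equations with
discontinuous coefficients}, Ricerche Mat. 40 (1991), 149--168.

\bibitem{CFL2} F. Chiarenza, M. Frasca, and P. Longo,
\emph{$W^{2,p}$-solvability of the Dirichlet problem for nondivergence
elliptic equations with VMO coefficients}, Trans. Amer. Math. Soc. 336
(1993), 841--853.

\bibitem{Do} H. Dong, \emph{Recent progress in the $L_p$ theory for
elliptic and parabolic equations with discontinuous coefficients}, Anal.
Theory Appl. 36 (2020), 161--199; arXiv:2006.03966.

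\bibitem{DK11} H. Dong and D. Kim, \emph{On the $L_p$-solvability of
higher order parabolic and elliptic systems with BMO coefficients},
Arch. Ration. Mech. Anal. 199 (2011), 889--941.

\bibitem{DK19} H. Dong and D. Kim, \emph{$L_p$-estimates for time
fractional parabolic equations with coefficients measurable in time},
Adv. Math. 345 (2019), 289--345; arXiv:1806.02635.

\bibitem{DO} L. D'Onofrio, \emph{Regularity for elliptic equations with
coefficients of small mean oscillation}, arXiv:2608.10813 (2026).

\bibitem{Ge} F.W. Gehring, \emph{The $L^p$-integrability of the partial
derivatives of a quasiconformal mapping}, Acta Math. 130 (1973),
265--277.

\bibitem{GM} M. Giaquinta and G. Modica, \emph{Regularity results for
some classes of higher order non linear elliptic systems}, J. Reine
Angew. Math. 311/312 (1979), 145--169.

\bibitem{Iw} T. Iwaniec, \emph{The Gehring lemma}, in: Quasiconformal
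Mappings and Analysis, Springer, New York, 1998, 181--204.

\bibitem{Kr07} N.V. Krylov, \emph{Parabolic and elliptic equations with
VMO coefficients}, Comm. Partial Differential Equations 32 (2007),
453--475; arXiv:math/0511731.

\bibitem{Kr07b} N.V. Krylov, \emph{Parabolic equations with VMO
coefficients in Sobolev spaces with mixed norms}, J. Funct. Anal. 250
(2007), 521--558.

\bibitem{Kr08} N.V. Krylov, \emph{Lectures on Elliptic and Parabolic
Equations in Sobolev Spaces}, Amer. Math. Soc., Providence, RI, 2008.

\bibitem{KP} N.V. Krylov and E. Priola, \emph{Poisson stochastic process
and basic Schauder and Sobolev estimates in the theory of parabolic
equations}, Arch. Ration. Mech. Anal. 225 (2017), 1089--1126;
arXiv:1607.00957.

\bibitem{LSU} O.A. Ladyzhenskaya, V.A. Solonnikov, and N.N. Ural'tseva,
\emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math.
Soc., Providence, RI, 1968.

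\bibitem{St69} E.M. Stein, \emph{Note on the class $L\log L$}, Studia
Math. 32 (1969), 305--310.

\bibitem{St70} E.M. Stein, \emph{Singular Integrals and
Differentiability Properties of Functions}, Princeton Univ. Press,
Princeton, NJ, 1970.

\end{thebibliography}

\end{document}
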